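\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\Ln}{\mathcal{L}_\nu}

\title[Riesz transforms associated with Laguerre expansions]{A short proof of the Calder\'on--Zygmund estimates for Riesz transforms associated with Laguerre expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Laguerre function expansion; Riesz transform; Calder\'on--Zygmund operator; heat kernel; Cauchy's inequalities}

\begin{document}

\begin{abstract}
For $n\ge 1$ and $\nu\in[-1/2,\infty)^n$, let $\Ln$ be the Laguerre operator of Hermite type, which acts on $(0,\infty)^n$ as
\[
-\Delta+|x|^2+\sum_{i=1}^n\frac{\nu_i^2-1/4}{x_i^2}.
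\]
T.~A.~Bui showed that its Riesz transforms are Calder\'on--Zygmund operators. We give a short proof of this theorem, for the same parameters and with the same H\"older exponent. Up to a power factor, the heat kernel is an entire function of the space variables, and its modulus is controlled by its values at real points. Cauchy's inequalities therefore turn a single Gaussian upper bound into all the derivative estimates that are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $n\ge1$ and $\nu=(\nu_1,\ldots,\nu_n)\in[-1/2,\infty)^n$. On $\Rp=(0,\infty)^n$, the Laguerre operator of Hermite type and the derivatives adapted to it are
\[
L_\nu=-\Delta+|x|^2+\sum_{i=1}^n\frac{\nu_i^2-1/4}{x_i^2},
\qquad
\delta_j=\frac{\partial}{\partial x_j}+x_j-\frac{\nu_j+1/2}{x_j}.
\]
Write $\mathbb N=\{0,1,\ldots\}$ and let $L^\alpha_m$ denote the Laguerre polynomials. The functions
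\[
\varphi_k^\nu(x)=\prod_{i=1}^n\Big(\frac{2\,k_i!}{\Gamma(k_i+\nu_i+1)}\Big)^{1/2}L_{k_i}^{\nu_i}(x_i^2)\,x_i^{\nu_i+1/2}e^{-x_i^2/2},\qquad k\in\mathbb N^n,
\]
form an orthonormal basis of $L^2(\Rp)$ and satisfy
\begin{equation}\label{eq-eigen}
L_\nu\varphi_k^\nu=\lambda_k\varphi_k^\nu,
\qquad
\delta_j\varphi_k^\nu=-2\sqrt{k_j}\,\varphi_{k-e_j}^{\nu+e_j};
\end{equation}
see \cite{NS}. Here $\lambda_k=\sum_{i}(4k_i+2\nu_i+2)\ge n$, the $e_j$ are the coordinate vectors, and the last expression is zero if $k_j=0$. We denote by $\Ln$ the self-adjoint operator with eigenvectors $\varphi^\nu_k$ and eigenvalues $\lambda_k$. Its Riesz transforms are
\begin{equation}\label{eq-def}
R^j_\nu f=\delta_j\Ln^{-1/2}f=\sum_{k\in\mathbb N^n}\lambda_k^{-1/2}\langle f,\varphi_k^\nu\rangle\,\delta_j\varphi_k^\nu,\qquad j=1,\ldots,n.
\end{equation}

Conjugate functions for classical orthogonal expansions go back to Muckenhoupt and Stein \cite{MS}. For the harmonic oscillator we refer to \cite{ST}, and for the operators \eqref{eq-def} on the half-line to \cite{BFRS,NS}. In arbitrary dimension, Nowak and Stempak obtained the following result.

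\medskip

\noindent\textbf{Theorem A} (\cite[Theorem 3.3]{NS})\textbf{.} If every $\nu_i$ lies in $\{-1/2\}\cup[1/2,\infty)$, then $R_\nu^1,\ldots,R_\nu^n$ are Calder\'on--Zygmund operators.

\medskip

The gap $(-1/2,1/2)$ was closed by Bui \cite[Theorem 1.1]{B1}, whose theorem we reprove here. Put
\[
\gamma_\nu=\min\big(\{1\}\cup\{\nu_i+1/2:\ \nu_i>-1/2\}\big)\in(0,1].
\]
This is the exponent written $\min\{1,\nu_{\min}+1/2\}$ in \cite{B1}.

\begin{thm}[Bui]\label{thm-main}
Let $\nu\in[-1/2,\infty)^n$ and $1\le j\le n$. Then $R^j_\nu$ is a Calder\'on--Zygmund operator with exponent $\gamma_\nu$. More precisely, it is bounded on $L^2(\Rp)$, and there is a kernel $R^j_\nu(x,y)$, defined for $x\ne y$, such that
\begin{equation}\label{eq-assoc}
\langle R^j_\nu f,g\rangle=\int_{\Rp}\int_{\Rp}R^j_\nu(x,y)f(y)\overline{g(x)}\,dy\,dx
\end{equation}
for all $f,g\in C_c^\infty(\Rp)$ with disjoint supports. The kernel satisfies
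\begin{equation}\label{eq-size}
|R^j_\nu(x,y)|\lesssim\frac1{|x-y|^n}
\end{equation}
and, if $|y-y'|\le|x-y|/2$,
\begin{equation}\label{eq-holder}
|R^j_\nu(x,y)-R^j_\nu(x,y')|+|R^j_\nu(y,x)-R^j_\nu(y',x)|\lesssim\frac{|y-y'|^{\gamma_\nu}}{|x-y|^{n+\gamma_\nu}}.
\end{equation}
\end{thm}

The substance of the theorem lies in Gaussian bounds for the first and second derivatives of the heat kernel $p_t^\nu$. When $n=1$, direct differentiation gives
\[
\delta p_t^\nu(x,y)=\frac{y\,p_t^{\nu+1}(x,y)-e^{-2t}x\,p_t^\nu(x,y)}{\sinh2t}.
\]
Near the diagonal each of the two terms can be far too large, so one has to exhibit a cancellation between them. The proof in \cite{B1} treats $\nu=-1/2$ separately and otherwise distinguishes regions according to the sizes of $t$, $xy$ and $x/y$. It obtains the cancellation from a comparison with the Hermite kernel proved in \cite{BFRS}, and it reaches \eqref{eq-holder} by means of a critical function. The later papers \cite{B2,B4,BD}, and \cite{B3} for the Bessel operator, deal with more general transforms or parameters. They also argue region by region, using recurrences for the Bessel functions $I_\alpha$ and an inequality for $I_\alpha-I_{\alpha+1}$.

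Our proof never differentiates a Bessel function. In one dimension $p_t^\nu(x,y)=(xy)^{\nu+1/2}q_t(x,y)$, where $q_t$ is entire on $\mathbb C^2$. Because the Taylor coefficients of $z^{-\nu}I_\nu(z)$ are nonnegative, $|q_t(z,w)|$ is controlled by $q_t(|z|,|w|)$. An upper bound at real points thus extends to a bidisc of radius $\sqrt t/2$, and Cauchy's inequalities bound all derivatives of $q_t$ at once, cancellation included. The same argument applies to every $t$, $x$, $y$ and $\nu\ge-1/2$. What remains is the power factor, which accounts for the exponent $\gamma_\nu$. Besides the facts recalled above, we use only the formula for the heat kernel and the power series and leading asymptotics of $I_\alpha$. The results of \cite{B1} on Hardy and Campanato spaces are not considered here.

Several ingredients are borrowed. The passage from one-dimensional heat kernel bounds to the Riesz kernel is the usual one, followed also in \cite{B1}. The function $q_t$ is the heat kernel for Laguerre expansions of convolution type, whose derivatives are estimated in \cite{NS2,NSz} through Schl\"afli's integral, and the same factorization is used in \cite{B1} to compute $\delta p_t^\nu$. The parameter $\tanh t$, usually credited to S.~Meda, is used in \cite{ST,NS}. Finally, deriving Gaussian bounds for derivatives from holomorphy is a classical idea; see \cite{D} for the time variable and \cite{E} for complex space variables. What we add is the observation that, for this kernel, the complex bound is an immediate consequence of the real one.

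\medskip

Section 2 recalls the heat kernel and its factorization. The Gaussian estimates are proved in Section 3, and Theorem \ref{thm-main} is deduced from them in Section 4.

\medskip

The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of $t$ and of the space variables. When $\delta_j$ is applied to a kernel, it acts on the first variable. In every dimension $n$ we write
\[
G_t(x,y)=\frac1{t^{n/2}}\exp\Big(-\frac{|x-y|^2}{16t}\Big).
\]

\section{Preliminaries}

By the Hille--Hardy formula (see \cite[(4.17.6)]{L} and \cite{NS}), the integral kernel of $e^{-t\Ln}$ is
\begin{equation}\label{eq-product}
p_t^\nu(x,y)=\prod_{i=1}^np_t^{\nu_i}(x_i,y_i),
\end{equation}
where, for $\alpha\ge-1/2$ and $t,x,y>0$,
\[
p_t^\alpha(x,y)=\frac{\sqrt{xy}}{\sinh2t}\exp\Big(-\frac{\coth2t}{2}(x^2+y^2)\Big)I_\alpha\Big(\frac{xy}{\sinh2t}\Big).
\]
The modified Bessel function is given by
\[
I_\alpha(u)=u^\alpha E_\alpha(u),\qquad E_\alpha(z)=\sum_{k=0}^\infty\frac{z^{2k}}{2^{2k+\alpha}\,k!\,\Gamma(k+\alpha+1)},
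\]
and $\sqrt{2\pi u}\,e^{-u}I_\alpha(u)\to1$ as $u\to\infty$; see \cite[Sections 5.7 and 5.11]{L}. Put $a=\alpha+1/2\ge0$. The function $E_\alpha$ is entire, so this limit implies
\begin{equation}\label{eq-E-real}
E_\alpha(u)\lesssim e^u(1+u)^{-a},\qquad u\ge0.
\end{equation}
Since its Taylor coefficients are nonnegative, we also have
\begin{equation}\label{eq-E-complex}
|E_\alpha(z)|\le E_\alpha(|z|),\qquad z\in\mathbb C.
\end{equation}

Define an entire function of $(z,w)\in\mathbb C^2$ by
\[
q^\alpha_t(z,w)=\frac1{(\sinh2t)^{a+1/2}}\exp\Big(-\frac{\coth2t}{2}(z^2+w^2)\Big)E_\alpha\Big(\frac{zw}{\sinh2t}\Big).
\]
The one-dimensional derivative $\delta=\partial_x+x-a/x$ satisfies $\delta(x^af)=x^a(\partial_xf+xf)$. Hence, for $x,y>0$,
\begin{equation}\label{eq-factor}
p_t^\alpha=(xy)^aq^\alpha_t,\qquad \delta p_t^\alpha=(xy)^a(\partial_xq^\alpha_t+xq^\alpha_t).
\end{equation}

\section{Some estimates for the heat kernel}

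\subsection{The case $n=1$}
We fix $\alpha\ge-1/2$, keep the notation $a=\alpha+1/2$, and write $q_t=q_t^\alpha$. The first step is an upper bound at real points. Bounds of this kind are known; compare \cite[Proposition 3.3]{B1} and \cite[Section 2]{B3}.

\begin{lem}\label{lem-real}
Let $m\in\mathbb N$. For all $t>0$ and $x,y\ge0$,
\[
x^mq_t(x,y)\lesssim\frac{e^{-t/2}}{t^{(m+1)/2}}\exp\Big(-\frac{|x-y|^2}{8t}\Big)\frac1{(\sqrt t+x)^a(\sqrt t+y)^a}.
\]
\end{lem}

\begin{proof}
Let $s=\sinh2t$ and $\tau=\tanh t$, so that
\[
\coth2t=\frac{1+\tau^2}{2\tau},\qquad\frac1s=\frac{1-\tau^2}{2\tau},\qquad\tau\le t\le s.
\]
By \eqref{eq-E-real},
\begin{align*}
x^mq_t(x,y)&\lesssim\frac{x^m}{s^{1/2}(s+xy)^a}\exp\Big(-\frac{(x-y)^2}{4\tau}-\frac{\tau(x+y)^2}4\Big)\\
&\lesssim\frac1{s^{1/2}\tau^{m/2}(t+xy)^a}\exp\Big(-\frac{(x-y)^2}{4t}\Big).
\end{align*}
Here $s^{-1/2}\tau^{-m/2}\lesssim e^{-t/2}t^{-(m+1)/2}$, because the ratio of the left side to the right side tends to $1/\sqrt2$ as $t\to0$ and to $0$ as $t\to\infty$. Next, $x+y\le|x-y|+2\sqrt{xy}$ and $2\sqrt{txy}\le t+xy$, so
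\[
(\sqrt t+x)(\sqrt t+y)\le2(t+xy)+\sqrt t\,|x-y|\le(t+xy)(2+u),
\]
where $u=|x-y|/\sqrt t$. The lemma follows, since $(2+u)^ae^{-u^2/8}\lesssim1$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem-cauchy}
Let $k,\ell,m\in\mathbb N$. For all $t>0$ and $x,y\ge0$,
\[
\big|\partial_x^k\partial_y^\ell[x^mq_t(x,y)]\big|\lesssim\frac1{t^{(k+\ell+m)/2}}\,\frac{G_t(x,y)}{(\sqrt t+x)^a(\sqrt t+y)^a}.
\]
\end{lem}

\begin{proof}
From \eqref{eq-E-complex} and the identity $\operatorname{Re}(z^2)=|z|^2-2(\operatorname{Im}z)^2$ we get
\begin{equation}\label{eq-key}
|q_t(z,w)|\le\exp\Big(\coth(2t)\big[(\operatorname{Im}z)^2+(\operatorname{Im}w)^2\big]\Big)\,q_t(|z|,|w|).
\end{equation}
Let $(z,w)$ lie in the bidisc $|z-x|\le\sqrt t/2$, $|w-y|\le\sqrt t/2$. Since $2t\coth2t\le1+2t$, the exponential in \eqref{eq-key} is at most $e^{1/4}e^{t/2}$. Moreover, $|z|$ and $|w|$ are within $\sqrt t/2$ of $x$ and $y$ respectively, whence
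\[
\sqrt t+|z|\ge\frac{\sqrt t+x}2,\qquad\sqrt t+|w|\ge\frac{\sqrt t+y}2,\qquad(|z|-|w|)^2\ge\frac{(x-y)^2}2-t.
\]
Lemma \ref{lem-real}, applied at the point $(|z|,|w|)$, now shows that
\[
|z^mq_t(z,w)|\lesssim\frac1{t^{m/2}}\,\frac{G_t(x,y)}{(\sqrt t+x)^a(\sqrt t+y)^a}
\]
on the whole bidisc. By Cauchy's inequalities, the derivative of order $(k,\ell)$ at the centre obeys the same bound multiplied by $k!\,\ell!\,(2/\sqrt t)^{k+\ell}$.
\end{proof}

We now restore the factor $(xy)^a$.

\begin{prop}\label{prop-one}
Let $0<\gamma\le1$, and suppose that $a=0$ or $a\ge\gamma$. Then, for $\ell=0,1$ and all $t,x,y>0$,
\begin{align*}
|\delta^\ell p_t^\alpha(x,y)|&\lesssim\frac{G_t(x,y)}{t^{\ell/2}},\\
|\partial_x\delta^\ell p_t^\alpha(x,y)|&\lesssim\Big(\frac1{\sqrt t}+\frac{x^{\gamma-1}}{t^{\gamma/2}}\Big)\frac{G_t(x,y)}{t^{\ell/2}}.
\end{align*}
The second estimate also holds with $\partial_y$ and $y^{\gamma-1}$ in place of $\partial_x$ and $x^{\gamma-1}$.
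\end{prop}

\begin{proof}
By \eqref{eq-factor}, $\delta^\ell p_t^\alpha=(xy)^ah$, where $h=q_t$ if $\ell=0$ and $h=\partial_xq_t+xq_t$ if $\ell=1$. Lemma \ref{lem-cauchy} gives
\[
(xy)^a\big(|h|+\sqrt t\,|\partial_xh|+\sqrt t\,|\partial_yh|\big)\lesssim\Big(\frac x{\sqrt t+x}\Big)^a\Big(\frac y{\sqrt t+y}\Big)^a\frac{G_t(x,y)}{t^{\ell/2}}.
\]
The two fractions in parentheses are at most $1$, which proves the first estimate. For the second, write $\partial_x[(xy)^ah]=(xy)^a(\partial_xh+ah/x)$ and use
\[
\frac ax\Big(\frac x{\sqrt t+x}\Big)^a\le\frac ax\Big(\frac x{\sqrt t+x}\Big)^\gamma\le a\,\frac{x^{\gamma-1}}{t^{\gamma/2}},
\]
which is valid both for $a\ge\gamma$ and for $a=0$. The same computation applies to $\partial_y$.
\end{proof}

\subsection{The case $n\ge2$}
By the definition of $\gamma_\nu$, Proposition \ref{prop-one} applies with $\gamma=\gamma_\nu$ to each of $\alpha=\nu_1,\ldots,\nu_n$. This yields the following bounds, which include the case $n=1$.

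\begin{prop}\label{prop-many}
Let $\nu\in[-1/2,\infty)^n$ and $1\le i,j\le n$. For all $t>0$ and $x,y\in\Rp$,
\begin{align*}
|\delta_jp_t^\nu(x,y)|&\lesssim\frac{G_t(x,y)}{\sqrt t},\\
|\partial_{x_i}\delta_jp_t^\nu(x,y)|&\lesssim\Big(\frac1{\sqrt t}+\frac{x_i^{\gamma_\nu-1}}{t^{\gamma_\nu/2}}\Big)\frac{G_t(x,y)}{\sqrt t}.
\end{align*}
The second estimate also holds with $\partial_{y_i}$ and $y_i^{\gamma_\nu-1}$ in place of $\partial_{x_i}$ and $x_i^{\gamma_\nu-1}$.
\end{prop}

\begin{proof}
In the product \eqref{eq-product}, $\delta_j$ acts only on the $j$-th factor, while $\partial_{x_i}$ and $\partial_{y_i}$ act only on the $i$-th. Apply Proposition \ref{prop-one} to each factor, with $\ell=1$ for the $j$-th and $\ell=0$ for the others, and multiply.
\end{proof}

\section{Riesz transforms associated to $\Ln$}

For distinct $x,y\in\Rp$, define
\begin{equation}\label{eq-kernel}
R^j_\nu(x,y)=\frac1{\sqrt\pi}\int_0^\infty\delta_jp_t^\nu(x,y)\,\frac{dt}{\sqrt t}.
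\end{equation}

\begin{prop}\label{prop-riesz}
The integral \eqref{eq-kernel} converges absolutely, and the integral of the modulus is $\lesssim|x-y|^{-n}$. The kernel is of class $C^1$ off the diagonal and, for $1\le i\le n$,
\begin{align}
|\partial_{x_i}R^j_\nu(x,y)|&\lesssim\frac1{|x-y|^{n+1}}+\frac{x_i^{\gamma_\nu-1}}{|x-y|^{n+\gamma_\nu}},\label{eq-grad-x}\\
|\partial_{y_i}R^j_\nu(x,y)|&\lesssim\frac1{|x-y|^{n+1}}+\frac{y_i^{\gamma_\nu-1}}{|x-y|^{n+\gamma_\nu}}.\label{eq-grad-y}
\end{align}
\end{prop}

\begin{proof}
Integrate the bounds of Proposition \ref{prop-many} against $dt/\sqrt t$, using
\[
\int_0^\infty\frac1{t^{b/2}}\exp\Big(-\frac{|x-y|^2}{16t}\Big)\frac{dt}t=\frac{4^b\,\Gamma(b/2)}{|x-y|^b}
\]
with $b=n$, $b=n+1$ and $b=n+\gamma_\nu$. On each compact subset of $\{(x,y)\in\Rp\times\Rp:x\ne y\}$ those bounds have a common integrable majorant, which justifies differentiation under the integral sign.
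\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{eq-eigen}, the functions $\delta_j\varphi_k^\nu$, $k\in\mathbb N^n$, are pairwise orthogonal, and $\|\delta_j\varphi_k^\nu\|_2^2=4k_j\le\lambda_k$. Hence \eqref{eq-def} defines a contraction on $L^2(\Rp)$.

Let $f,g\in C_c^\infty(\Rp)$, and let $\delta_j^*$ be the formal adjoint of $\delta_j$, so that $\delta_j^*g\in C_c^\infty(\Rp)$. Integrating by parts in each term of \eqref{eq-def}, using the spectral theorem, and integrating by parts once more, we obtain
\begin{align*}
\langle R^j_\nu f,g\rangle=\langle\Ln^{-1/2}f,\delta_j^*g\rangle
&=\frac1{\sqrt\pi}\int_0^\infty\langle e^{-t\Ln}f,\delta_j^*g\rangle\frac{dt}{\sqrt t}\\
&=\frac1{\sqrt\pi}\int_0^\infty\!\!\int_{\Rp}\int_{\Rp}\delta_jp_t^\nu(x,y)f(y)\overline{g(x)}\,dy\,dx\,\frac{dt}{\sqrt t}.
\end{align*}
If the supports of $f$ and $g$ are disjoint, the triple integral converges absolutely by Proposition \ref{prop-riesz}, and Fubini's theorem gives \eqref{eq-assoc}. The same proposition contains \eqref{eq-size}.

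To prove \eqref{eq-holder}, write $\gamma=\gamma_\nu$ and let $|y-y'|\le|x-y|/2$. The segment $\xi(\theta)=y+\theta(y'-y)$, $0\le\theta\le1$, lies in $\Rp$ and satisfies $|x-\xi(\theta)|\ge|x-y|/2$. Since $0<\gamma\le1$, for each $i$ we have
\[
\int_0^1|y_i'-y_i|\,\xi_i(\theta)^{\gamma-1}\,d\theta=\frac{|(y_i')^\gamma-y_i^\gamma|}\gamma\le\frac{|y-y'|^\gamma}\gamma.
\]
Integrating \eqref{eq-grad-y} along the segment therefore gives
\[
|R^j_\nu(x,y)-R^j_\nu(x,y')|\lesssim\frac{|y-y'|}{|x-y|^{n+1}}+\frac{|y-y'|^\gamma}{|x-y|^{n+\gamma}}\lesssim\frac{|y-y'|^\gamma}{|x-y|^{n+\gamma}}.
\]
Integrating \eqref{eq-grad-x} along the same segment gives the same bound for $|R^j_\nu(y,x)-R^j_\nu(y',x)|$. The theorem is proved.
\end{proof}

\begin{rem}
The factorization also shows that $\gamma_\nu$ cannot be increased when it is less than $1$. Suppose that $a=\nu_j+1/2\in(0,1)$, and let $y_j\to0^+$ with $x$ and the other coordinates of $y$ fixed. By \eqref{eq-factor},
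\[
y_j^{-a}\,\delta_jp_t^\nu(x,y)\longrightarrow(1-\coth2t)\,x_j^{a+1}q_t^{\nu_j}(x_j,0)\prod_{i\ne j}p_t^{\nu_i}(x_i,y_i)<0.
\]
For $y_j\le x_j/2$, Lemma \ref{lem-cauchy} bounds the modulus of the left side by a multiple of $t^{-(n+1+a)/2}e^{-x_j^2/(64t)}$. Dominated convergence gives $R^j_\nu(x,y)=(-c+o(1))\,y_j^a$ with $c>0$. Comparing the values at $y_j$ and $2y_j$, we see that \eqref{eq-holder} fails for every exponent larger than $a$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BFRS} J. J. Betancor, J. C. Fari\~na, L. Rodr\'iguez-Mesa and A. Sanabria-Garc\'ia, Higher order Riesz transforms for Laguerre expansions, \emph{Illinois J. Math.} 55 (2011), 27--68.

\bibitem{B1} T. A. Bui, Riesz transforms, Hardy spaces and Campanato spaces associated with Laguerre expansions, arXiv:2411.19403.

\bibitem{B2} T. A. Bui, Weighted norm inequalities of some singular integrals associated with Laguerre expansions, \emph{Pure Appl. Anal.} 7 (2025), 771--805.

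\bibitem{B4} T. A. Bui, Weighted norm inequalities of higher-order Riesz transforms associated with Laguerre expansions, arXiv:2504.10895.

\bibitem{B3} T. A. Bui, Hardy spaces, Campanato spaces and higher order Riesz transforms associated with Bessel operators, arXiv:2504.11758.

\bibitem{BD} T. A. Bui and X. T. Duong, Hardy spaces and Campanato spaces associated with Laguerre expansions and higher order Riesz transforms, arXiv:2504.09867.

\bibitem{D} E. B. Davies, Non-Gaussian aspects of heat kernel behaviour, \emph{J. London Math. Soc.} (2) 55 (1997), 105--125.

\bibitem{E} S. D. Eidel'man, \emph{Parabolic Systems}, North-Holland, Amsterdam, 1969.

\bibitem{L} N. N. Lebedev, \emph{Special Functions and Their Applications}, Dover, New York, 1972.

\bibitem{MS} B. Muckenhoupt and E. M. Stein, Classical expansions and their relation to conjugate harmonic functions, \emph{Trans. Amer. Math. Soc.} 118 (1965), 17--92.

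\bibitem{NS} A. Nowak and K. Stempak, Riesz transforms and conjugacy for Laguerre function expansions of Hermite type, \emph{J. Funct. Anal.} 244 (2007), 399--443.

\bibitem{NS2} A. Nowak and K. Stempak, Riesz transforms for multi-dimensional Laguerre function expansions, \emph{Adv. Math.} 215 (2007), 642--678.

\bibitem{NSz} A. Nowak and T. Szarek, Calder\'on--Zygmund operators related to Laguerre function expansions of convolution type, arXiv:1102.1633.

\bibitem{ST} K. Stempak and J. L. Torrea, Poisson integrals and Riesz transforms for Hermite function expansions with weights, \emph{J. Funct. Anal.} 202 (2003), 443--472.

\end{thebibliography}

\end{document}
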